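\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof that tropical and algebraic curves with fixed Newton polygon have the same number of moduli}
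\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice polygon determines a moduli space of tropical plane curves and a moduli space of nondegenerate algebraic curves. Coles, Dutta, Jiang, Morrison and Scharf showed that the two have equal dimension when the polygon is nonhyperelliptic, or maximal and hyperelliptic. We give a short proof that treats all polygons of genus at least $2$ at once, by comparing both dimensions with the optimum of a single assignment problem.
\end{abstract}

\maketitle

\section{Introduction}

Tropical geometry replaces an algebraic curve by a metric graph, and one would like to know how much of a family of curves can be seen in the graphs. For plane curves the natural families are indexed by lattice polygons. Let $\Delta$ be a convex lattice polygon of \emph{genus} $g\geq 2$, meaning that it has $g$ interior lattice points. A smooth tropical curve with Newton polygon $\Delta$ is dual to a regular unimodular triangulation $\TTT$ of $\Delta$, and it retracts onto a trivalent metric graph of genus $g$, its skeleton. Up to closure, the skeletons arising from $\TTT$ form a cone $\MM_\TTT$, and the union of these cones is the moduli space $\MM_\Delta$ of \cite{BJMS}. Its algebraic counterpart is $\MMM_\Delta\subseteq\MMM_g$, the closure of the locus of nondegenerate curves with Newton polygon $\Delta$ \cite{Koelman,CV}.

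Brodsky, Joswig, Morrison and Sturmfels \cite{BJMS} observed that $\dim(\MM_\Delta)\leq\dim(\MMM_\Delta)$, and asked whether equality always holds. Call $\Delta$ \emph{hyperelliptic} if its interior lattice points are collinear, and \emph{maximal} if no larger lattice polygon has the same interior lattice points. Coles, Dutta, Jiang, Morrison and Scharf \cite[Theorem 1.4]{CDJMS} proved equality for nonhyperelliptic polygons and for maximal hyperelliptic ones. Their proof has three cases. For maximal nonhyperelliptic polygons they glue together an optimal ``beehive'' triangulation, and match its dimension with a formula of Koelman \cite{Koelman} by counting the column vectors that govern the automorphisms of the toric surface. For nonmaximal ones they delete lattice points one at a time and compare with a second formula of Koelman. For maximal hyperelliptic polygons they use a classification and a direct computation.

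Our proof makes no distinction among these cases. It rests on one combinatorial invariant. Let $I$ be the set of interior lattice points of $\Delta$, and let $a_1,\ldots,a_r=a_0$ be the boundary lattice points in counterclockwise order. Put
\[u_i=a_i-a_{i-1},\qquad d_i(z)=\det(u_i,z-a_i),\qquad I_i=\{p\in I: d_i(p)=1\}.\]
Thus $d_i$ is the lattice distance from the line through $a_{i-1}$ and $a_i$, and $I_i$ consists of the interior lattice points that form a unimodular triangle with these two points. We will see that $I_i$ is never empty.

\begin{defn}
An \emph{assignment} is a tuple $\pp=(p_1,\ldots,p_r)$ with $p_i\in I_i$ for all $i$. Its \emph{rank} is
\[\rank(\pp)=\sum_{p\in I}\dim\spn\{u_i: p_i=p\},\]
and $\rho(\Delta)$ is the largest rank of an assignment. A triangulation \emph{realizes} $\pp$ if it contains the triangle $\conv(a_{i-1},a_i,p_i)$ for every $i$.
\end{defn}

\begin{theorem}\label{thm:main}
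For every lattice polygon $\Delta$ of genus $g\geq 2$,
\[\dim(\MM_\Delta)=\dim(\MMM_\Delta)=g-3+\rho(\Delta).\]
\end{theorem}

For instance, let $\Delta$ be the triangle of plane quartics. Each of its three interior points can be assigned two nonparallel boundary segments, so $\rho(\Delta)=6$ and both dimensions are $6$.

Theorem \ref{thm:main} contains \cite[Theorem 1.4]{CDJMS}. It also covers the nonmaximal hyperelliptic polygons, which were left open there; for these the tropical dimension was computed in \cite{dimensions}. The proof is the chain of inequalities
\begin{equation}\label{eq:chain}
g-3+\rho(\Delta)\ \leq\ \dim(\MM_\Delta)\ \leq\ \dim(\MMM_\Delta)\ \leq\ g-3+\rho(\Delta).
\end{equation}
Like \cite{CDJMS}, we quote the middle inequality from \cite{BJMS}. The first comes from one explicit height function, and the last from two exact sequences on the curve. Since the chain closes up, neither dimension ever has to be computed exactly. In particular we need no results from \cite{CDJMS}, neither of Koelman's formulas, no column vectors, and no structure theory of maximal or hyperelliptic polygons.

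Several of our ideas come from earlier work. Counting tropical moduli through the conditions that cycles close up is the method of \cite[Lemma 4.2]{BJMS} and \cite[\S 3]{CDJMS}. For nonhyperelliptic polygons our Lemma \ref{lem:tropical} is one inequality in \cite[Theorem 1.2]{CDJMS}, where the rank appears as the quantity $b_2+2b_3$. Placing the interior lattice points below the boundary ones is also the first step of the constructions in \cite[\S\S 4--5]{CDJMS}. Extracting a matching from a nonzero determinant is a classical device \cite{Edmonds}, applied to Koelman's matrix in \cite[\S 5]{CDJMS}. A link between the closing conditions and $H^1(\OO_C)$ is known from the lifting theory of tropical curves \cite[\S 4]{CFPU}, and Kodaira--Spencer maps of toric hypersurfaces are studied in \cite{Giesler}.

Section \ref{sec:background} collects the standard facts we use. Section \ref{sec:tropical} bounds $\dim(\MM_\TTT)$ from below when $\TTT$ realizes an assignment, and Section \ref{sec:regular} realizes an assignment of maximum rank. Section \ref{sec:algebraic} bounds $\dim(\MMM_\Delta)$ from above and completes the proof. Section \ref{sec:examples} evaluates the formula for two families of polygons.

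\section{Discrete and algebraic background}\label{sec:background}

Here we fix notation and state the known results that enter the proof, first on the tropical side and then on the algebraic side.

\subsection{Polygons, triangulations, and skeletons}

Let $A=\Delta\cap\ZZ^2$, so that $|A|=g+r$, and let $\Delta^{(1)}=\conv(I)$. Write $\tau_i$ for the edge of $\Delta$ containing $a_{i-1}$ and $a_i$. Note that $u_i$, $d_i$ and $I_i$ depend only on $\tau_i$.

If $p\in I$ minimizes $d_i$, then the triangle $\conv(a_{i-1},a_i,p)$ has no lattice points besides its vertices, since any other would lie in $I$ and have a smaller value of $d_i$. By Pick's theorem, $d_i(p)=1$. Hence $I_i$ is nonempty, and is the set of lattice points on the face of $\Delta^{(1)}$ where $d_i$ is smallest. It has the form $\{v,v+u_i,\ldots,v+ku_i\}$ with $k\geq0$. We call $v$ its \emph{first} point and $v+ku_i$ its \emph{last} point.

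If $(e_p)_{p\in I}$ is the standard basis of $\RR^I$, then the rank of an assignment can be computed in $\RR^2\otimes\RR^I$ as
\begin{equation}\label{eq:rank}
\rank(\pp)=\dim\spn\{u_1\otimes e_{p_1},\ldots,u_r\otimes e_{p_r}\}.
\end{equation}

We take the following from \cite[\S 2]{BJMS}; see also \cite{DRS}. A height function $\omega\in\RR^A$ induces a \emph{regular} subdivision of $\Delta$, whose cells are the projections of the lower faces of $\conv\{(a,\omega(a)):a\in A\}$. In other words, $\conv(S)$ is a cell whenever there is an affine function $L$ such that $\omega-L$ is zero on $S\subseteq A$ and positive on $A\setminus S$. For generic $\omega$ the subdivision is a triangulation. A triangulation is \emph{unimodular} if all its triangles have area $\frac12$, or equivalently if every point of $A$ is a vertex.

Let $\TTT$ be a regular unimodular triangulation, and let $E$ be its set of interior edges. The height functions inducing $\TTT$ form a nonempty open cone $\Sigma(\TTT)\subseteq\RR^A$. Each of them defines a tropical curve, which has a trivalent vertex for each triangle, a bounded edge perpendicular to each edge in $E$, a ray for each boundary edge, and a bounded region for each point of $I$. The lattice lengths of the bounded edges are given by a linear map $\lambda:\RR^A\to\RR^E$. The coordinate of $\lambda(\omega)$ at an edge vanishes exactly when $\omega$ is affine on the vertices of the two adjacent triangles. So $\ker\lambda$ consists of the affine functions, and
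\begin{equation}\label{eq:lambda}
\rank(\lambda)=g+r-3.
\end{equation}
To form the skeleton, one deletes the rays, repeatedly prunes leaves, and then merges the two edges at each $2$-valent vertex, adding their lengths. This defines a linear map $\kappa:\RR^E\to\RR^{3g-3}$. The space $\MM_\TTT$ is the closure of $\kappa\circ\lambda(\Sigma(\TTT))$, viewed in the moduli space of metric graphs. Therefore $\dim(\MM_\TTT)=\rank(\kappa\circ\lambda)$, and $\dim(\MM_\Delta)$ is the largest of these numbers.

\subsection{Nondegenerate curves}

As in \cite{BJMS}, the ground field $K$ is algebraically closed and complete with respect to a surjective valuation $K^*\to\RR$. Its characteristic is arbitrary. A Laurent polynomial $f(x,y)$ with Newton polygon $\Delta$ is \emph{nondegenerate} if for every face $\tau$ of $\Delta$, including $\Delta$ itself, the part of $f$ supported on $\tau$ and its two partial derivatives have no common zero in $(K^*)^2$.

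Let $X$ be the toric surface of $\Delta$ with its torus-fixed points removed, which is smooth. For nondegenerate $f$, let $C$ be the closure in $X$ of the curve $f=0$. The following facts can be found in \cite[\S\S 2.1--2.2]{CDV} and \cite[\S\S 1--2]{CV}.
\begin{itemize}
\item[(a)] The curve $C$ is smooth and projective of genus $g$. It meets the toric boundary transversally in $r$ points $q_1,\ldots,q_r$, which can be numbered so that $q_i$ lies on the divisor corresponding to $\tau_i$.
\item[(b)] The differentials $\eta_p=x^{m-1}y^{n-1}\,dx/f_y$, for $p=(m,n)\in I$, form a basis of $H^0(C,\Omega_C)$. The order of $\eta_p$ at $q_i$ is $d_i(p)-1$.
\item[(c)] The nondegenerate polynomials form a dense open subset $U$ of the affine space $\mathbb{A}^A$. The set $U$ and the smooth family of curves $C$ over it are defined over $\ZZ$.
\end{itemize}
By definition, $\MMM_\Delta$ is the closure of the image of the resulting morphism $U\to\MMM_g$. Its tropicalization has the same dimension and contains $\MM_\Delta$, which gives the middle inequality of \eqref{eq:chain}.

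\begin{prop}[\cite{BJMS}, \S 3]\label{prop:bjms}
For every lattice polygon $\Delta$ of genus $g\geq2$, we have $\dim(\MM_\Delta)\leq\dim(\MMM_\Delta)$.
\end{prop}

\section{Bounding $\dim(\MM_\TTT)$ from below}\label{sec:tropical}

When a triangulation realizes an assignment, every ray of a dual tropical curve is attached directly to the skeleton. The map $\kappa$ then forgets only where the $r$ rays are attached. We show that the attachment points must satisfy $\rank(\pp)$ independent conditions for the cycles to close up.

\begin{lemma}\label{lem:tropical}
If a regular unimodular triangulation $\TTT$ realizes the assignment $\pp$, then
\[\dim(\MM_\TTT)\geq g-3+\rank(\pp).\]
\end{lemma}

\begin{proof}
Define a linear map $\Phi:\RR^E\to\RR^2\otimes\RR^I$ by
\[\Phi(\ell)=\sum_{p\in I}\Big(\sum_{a\,:\,pa\in E}\ell_{pa}\,(a-p)\Big)\otimes e_p.\]
If $\ell=\lambda(\omega)$ with $\omega\in\Sigma(\TTT)$, then the inner sum, rotated by a right angle, is the sum of the edge vectors around the bounded region dual to $p$. It is therefore zero. Since $\Sigma(\TTT)$ is open, $\im\lambda\subseteq\ker\Phi$.

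The triangles $\conv(a_{i-1},a_i,p_i)$ have one boundary edge each, and the other triangles of $\TTT$ have none. Deleting the rays thus produces $r$ vertices of valence $2$ and no leaves. So $\kappa$ only adds up lengths along paths, and its kernel is spanned by the differences of the two edges at each $2$-valent vertex. Writing $[pa]$ for the basis vectors of $\RR^E$, these differences are
\[k_i=[p_ia_i]-[p_ia_{i-1}],\qquad 1\leq i\leq r.\]
As $a_{i-1}$ and $a_i$ are not in $I$, we have $\Phi(k_i)=u_i\otimes e_{p_i}$. By \eqref{eq:rank},
\[\dim(\im\lambda\cap\ker\kappa)\leq\dim(\ker\Phi\cap\ker\kappa)\leq r-\rank(\pp).\]
Subtracting this from \eqref{eq:lambda} gives $\rank(\kappa\circ\lambda)\geq g-3+\rank(\pp)$.
\end{proof}

\section{Regular triangulations of maximum rank}\label{sec:regular}

We next realize an assignment of rank $\rho(\Delta)$ by a regular triangulation. Once the interior points are placed far below the boundary points, the apex $p_i$ is selected by the slope $\mu_i$ of the height function from $a_{i-1}$ to $a_i$. The one obstacle is that the slopes must add up to zero around the boundary. Lemma \ref{lem:ends} provides the room to arrange this, and Proposition \ref{prop:regular} writes down the heights.

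\begin{lemma}\label{lem:ends}
There is an assignment of rank $\rho(\Delta)$ in which some $p_s$ is the first point of $I_s$ and some $p_t$ is the last point of $I_t$.
\end{lemma}

\begin{proof}
Start with any assignment of rank $\rho(\Delta)$. If some $I_s$ is a single point, take $t=s$. Otherwise $\Delta^{(1)}$ is two-dimensional, because the $u_i$ are not all parallel, and each $I_i$ spans an edge of $\Delta^{(1)}$ with counterclockwise direction $u_i$.

Suppose that no $p_i$ is first in $I_i$. Choose any $s$, and let $v$ be the first point of $I_s$, so that $I_s$ spans the edge leaving the vertex $v$. If $p_i=v$, then $I_i$ must span the edge arriving at $v$, which is not parallel to $u_s$. Hence $u_s\otimes e_v$ lies outside the span in \eqref{eq:rank}, and replacing $p_s$ by $v$ does not lower the rank.

We may therefore assume that some $p_s$ is first in $I_s$. If now no $p_i$ is last in $I_i$, apply the mirror image of this argument to any index $t\neq s$.
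\end{proof}

\begin{prop}\label{prop:regular}
Some regular unimodular triangulation of $\Delta$ realizes an assignment of rank $\rho(\Delta)$.
\end{prop}

\begin{proof}
We first choose the slopes. Take $\pp$ as in Lemma \ref{lem:ends}, and let $J_i$ be the set of $\mu\in\RR$ such that
\[\|p_i+ku_i\|^2>\|p_i\|^2+k\mu\qquad\text{whenever $k\neq0$ and $p_i+ku_i\in I_i$.}\]
This is an open interval containing $2\,p_i\cdot u_i$. Only positive $k$ occur for $i=s$, and only negative $k$ for $i=t$, so $J_s$ is unbounded below and $J_t$ is unbounded above. We can thus pick $\mu_i\in J_i$ with $\mu_1+\cdots+\mu_r=0$, and by openness we can take the $\mu_i$ distinct. For each edge of $\Delta$, permute the pairs $(p_i,\mu_i)$ belonging to that edge so that the $\mu_i$ increase counterclockwise along it. Since $u_i$ and $I_i$ depend only on the edge, we still have an assignment of rank $\rho(\Delta)$ with $\mu_i\in J_i$ for all $i$.

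Now define $\omega_0\in\RR^A$ by
\[\omega_0(a_i)=\mu_1+\cdots+\mu_i\quad(1\leq i\leq r),\qquad\qquad \omega_0(p)=\|p\|^2\quad(p\in I).\]
Because the slopes sum to zero, $\omega_0(a_i)-\omega_0(a_{i-1})=\mu_i$ for every $i$, including $i=1$. Let $\chi\in\RR^A$ be the indicator function of $I$, and set
\[\omega=\omega_0-N\chi\]
for a large real number $N$.

We claim that each triangle $\conv(a_{i-1},a_i,p_i)$ is a cell of the subdivision induced by $\omega$. Let $L_i$ be the affine function agreeing with $\omega_0$ at its three vertices, so that $L_i(z+u_i)=L_i(z)+\mu_i$. Then $\omega_0-L_i$ is positive at the other lattice points of $\tau_i$, since the slopes strictly increase along $\tau_i$. It is positive at the other points of $I_i$, since $\mu_i\in J_i$. The function $d_i-\chi$ is zero on $(A\cap\tau_i)\cup I_i$ and positive on the rest of $A$. So for large $N$,
\[\omega-(L_i-Nd_i)=(\omega_0-L_i)+N(d_i-\chi)\]
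is zero at $a_{i-1},a_i,p_i$ and positive on the rest of $A$, which proves the claim.

Each $p\in I$ is a vertex of the subdivision. Indeed, $\omega(z)-(2\,p\cdot z-\|p\|^2-N)$ equals $\|z-p\|^2$ for $z\in I$, and is positive on $A\setminus I$ for large $N$.

These triangles and vertices persist under small changes of $\omega$. A small generic perturbation of $\omega$ therefore induces a triangulation that realizes $\pp$ and has every point of $A$ as a vertex.
\end{proof}

\section{Bounding $\dim(\MMM_\Delta)$ from above}\label{sec:algebraic}

The algebraic count runs parallel to Lemma \ref{lem:tropical}. The points $q_i$ take the place of the rays, and the differentials $\eta_p$ take the place of the cycles. We write $\Theta$ for tangent sheaves.

\begin{prop}\label{prop:algebraic}
We have $\dim(\MMM_\Delta)\leq g-3+\rho(\Delta)$.
\end{prop}

\begin{proof}
It is enough to work over $\CC$. Indeed, by (c) the morphism $U\to\MMM_g$ is defined over $\ZZ$, where its source is irreducible with generic point of characteristic zero. Fiber dimension is upper semicontinuous on the source \cite[13.1.3]{EGA}, so the fibers over $K$ are at least as large as the general fiber over $\CC$, and the image is no larger.

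Over $\CC$, the dimension of $\MMM_\Delta$ is the rank of the Kodaira--Spencer map $T_fU\to H^1(\Theta_C)$ at a general $f\in U$. Since our curves move inside $X$, this map factors through the connecting map $H^0(\NN)\to H^1(\Theta_C)$ of the normal bundle sequence
\begin{equation}\label{eq:normal}
0\to\Theta_C\to\Theta_X|_C\to\NN\to0;
\end{equation}
see \cite[\S 3.2]{Sernesi}. Its image therefore lies in the kernel of $H^1(\Theta_C)\to H^1(\Theta_X|_C)$.

To describe $\Theta_X|_C$, attach to each $u=(\alpha,\beta)\in\CC^2$ the invariant vector field $D_u=\alpha\,y\partial_y-\beta\,x\partial_x$. It multiplies the monomial with exponent $a$ by $\det(u,a)$, so this rule is compatible with monomial changes of coordinates in $\mathrm{SL}_2(\ZZ)$. We obtain a map $\CC^2\otimes\OO_C\to\Theta_X|_C$ that is an isomorphism away from the $q_i$. To examine it at $q_i$, choose coordinates in which $u_i=(1,0)$. Near $q_i$ the surface $X$ is then $\CC^*\times\CC$ with boundary $y=0$, and $t_i=y|_C$ is a local parameter by (a). The sheaf $\Theta_X|_C$ has local basis $x\partial_x$ and $\partial_y=t_i^{-1}D_{u_i}$, whereas the image of our map has local basis $x\partial_x$ and $D_{u_i}$. This gives an exact sequence
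\begin{equation}\label{eq:log}
0\to\CC^2\otimes\OO_C\to\Theta_X|_C\to\bigoplus_{i=1}^r\CC_{q_i}\to0,
\end{equation}
in which the skyscraper sheaf $\CC_{q_i}$ is generated by the principal part $u_i\otimes t_i^{-1}$.

By \eqref{eq:log}, $\Theta_X|_C$ has degree $r$. Hence $\deg\NN=2g-2+r$ and $H^1(\NN)=0$. By \eqref{eq:normal}, the map $H^1(\Theta_C)\to H^1(\Theta_X|_C)$ is then surjective, and so
\begin{equation}\label{eq:codim}
\dim(\MMM_\Delta)\leq 3g-3-h^1(\Theta_X|_C).
\end{equation}

Also by \eqref{eq:log}, $H^1(\Theta_X|_C)$ is the quotient of $\CC^2\otimes H^1(\OO_C)$ by the classes $w_1,\ldots,w_r$ of the $r$ principal parts. Serre duality and the basis $(\eta_p)$ identify $H^1(\OO_C)$ with $\CC^I$, and the class of the principal part $t_i^{-1}$ has coordinates $c_{ip}=\Res_{q_i}(\eta_p/t_i)$. By (b), $c_{ip}=0$ unless $d_i(p)=1$. Thus
\[w_i=\sum_{p\in I_i}c_{ip}\;u_i\otimes e_p.\]
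Let $(w_i)_{i\in S}$ be a basis for the span of these vectors, and expand $\bigwedge_{i\in S}w_i\neq0$ by multilinearity. Some term is nonzero, so there are points $p_i\in I_i$, for $i\in S$, such that the vectors $u_i\otimes e_{p_i}$ are linearly independent. Choosing the remaining $p_i$ arbitrarily gives an assignment of rank at least $|S|$. Therefore
\[h^1(\Theta_X|_C)=2g-|S|\geq 2g-\rho(\Delta),\]
and the proposition follows from \eqref{eq:codim}.
\end{proof}

All three links of the chain are now in place.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\TTT$ be the triangulation from Proposition \ref{prop:regular}. Lemma \ref{lem:tropical} and Propositions \ref{prop:bjms} and \ref{prop:algebraic} give
\[g-3+\rho(\Delta)\leq\dim(\MM_\TTT)\leq\dim(\MM_\Delta)\leq\dim(\MMM_\Delta)\leq g-3+\rho(\Delta).\qedhere\]
\end{proof}

\section{Maximal and hyperelliptic polygons}\label{sec:examples}

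To compare Theorem \ref{thm:main} with the earlier formulas, we evaluate $\rho(\Delta)$ in two cases. Nothing above depends on these computations.

\begin{example}
Let $\Delta$ be maximal and nonhyperelliptic. Each edge $\tau$ of $\Delta$ is then parallel to an edge $\tau'$ of $\Delta^{(1)}$ at lattice distance $1$ \cite[\S 2.2]{Koelman}. A point lies on at most two edges of $\Delta^{(1)}$, and these are not parallel, so different edges of $\Delta$ contribute independently to the rank. Writing $|\cdot|$ for the number of lattice points, we get
\[\rho(\Delta)=\sum_\tau\min\{|\tau|-1,|\tau'|\}.\]
In \cite[\S 4]{CDJMS} this sum is identified with $r-c(\Delta)$, where $c(\Delta)$ is the number of column vectors. So our formula agrees with the value $g-3+r-c(\Delta)$ of \cite[Theorem 1.3]{CDJMS}.
\end{example}

\begin{example}
Let $\Delta$ be hyperelliptic, with $I$ on a horizontal line. Let $h$ be the number of indices $i$ with $u_i$ horizontal. Let $n_+,n_-\in\{1,2\}$ be the dimensions of the spans of the $u_i$ with positive and with negative second coordinate. The former must be assigned to the rightmost point of $I$ and the latter to the leftmost, so together they contribute $n_++n_-$ to the rank. A horizontal $u_i$ may be assigned to any point of $I$. Each one can be made to raise the rank by $1$, until the two end points contribute $2$ each and the other $g-2$ points contribute $1$ each. Hence
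\[\dim(\MM_\Delta)=\dim(\MMM_\Delta)=\min\{g-3+h+n_++n_-,\ 2g-1\}.\]
The maximal hyperelliptic polygons, listed in \cite[\S 6]{BJMS}, have $h=2g+2$ and so give dimension $2g-1$.
\end{example}

\end{document}
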